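\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Integral isoperimetric transference]{Integral isoperimetric transference without the P\'{o}lya-Szeg\"{o} principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the integral isoperimetric transference theorem of Mart\'{\i}n and Milman, with the same hypotheses and constants. The generalized P\'{o}lya-Szeg\"{o} principle is replaced by the identity $PQ=QP=P+Q$ for the Hardy operators, and no rearrangement is differentiated.
\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be a smooth function with compact support in the cube $(0,1)^{n}$, and let $1<q<n$. The gain of integrability in the Sobolev inequality for $\nabla f\in L^{q}$ fades as $n$ grows, but a logarithmic gain survives. Fiorenza, Krbec and Schmeisser \cite{FKS} proved by extrapolation that\footnote{The left hand side is equivalent to the norm of a small Lebesgue space (cf. \cite{FK}). Notation is explained in Section \ref{back}.}
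\begin{equation}
\int_{0}^{1}\left(  \int_{0}^{t}|f|^{\ast}(s)^{q}\,ds\right)  ^{1/q}\frac{dt}{t(\log\frac{1}{t})^{1/2}}\leq c(q)\left\|  \nabla f\right\|  _{L^{q}},\label{fks}
\end{equation}
where $c(q)$ does not depend on $n$.

Mart\'{\i}n and Milman \cite{MM} traced (\ref{fks}) back to isoperimetry. Their main theorem \cite[Theorem 2]{MM}, restated as Theorem \ref{main} below, concerns Lipschitz functions on a metric probability space with isoperimetric estimator $J$, and a rearrangement invariant space $\bar{X}$. It consists of the integrals, against a positive weight $G(t)$, of the estimates
\begin{align}
\left\|  (f^{\ast}-f^{\ast}(t))\chi_{(0,t)}\right\|  _{\bar{X}}  &  \leq\frac{t}{J(t)}\left\|  Q\right\|  _{\bar{X}\rightarrow\bar{X}}\left\|  |\nabla f|^{\ast}\right\|  _{\bar{X}},\label{estQ}\\
\left\|  (f^{\ast\ast}-f^{\ast})\chi_{(0,t)}\right\|  _{\bar{X}}  &  \leq\frac{t}{J(t)}\left\|  P\right\|  _{\bar{X}\rightarrow\bar{X}}\left\|  |\nabla f|^{\ast}\right\|  _{\bar{X}}.\label{estP}
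\end{align}
Here $P$ and $Q$ are the Hardy operators, and each estimate assumes only that its own operator is bounded.

In \cite{MM} the two estimates have different sources. The second comes from the oscillation inequality
\begin{equation}
f^{\ast\ast}(s)-f^{\ast}(s)\leq\frac{s}{J(s)}|\nabla f|^{\ast\ast}(s).\label{osc}
\end{equation}
The first rests on the generalized P\'{o}lya-Szeg\"{o} principle of \cite{MMadv}, \cite{MMproc}, which says that $f^{\ast}$ is locally absolutely continuous and $\left(  (-f^{\ast})^{\prime}J\right)  ^{\ast\ast}\leq|\nabla f|^{\ast\ast}$. Most of the work lies in this principle. To prove it (cf. \cite{MMproc}) one establishes the local absolute continuity of $f^{\ast}$ and of $s\mapsto\int_{\{f>f^{\ast}(s)\}}|\nabla f|\,d\mu$, differentiates an inequality for truncations between two levels, integrates over finite unions of intervals, and passes to arbitrary measurable sets. A further hypothesis, or an approximation, takes care of the gradient on the sets where $f$ is constant.

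We show that all of this can be omitted, because (\ref{estQ}) also follows from the oscillation inequality, with no loss in the constant. Put $u=(f^{\ast}-f^{\ast}(t))\chi_{(0,t)}$, $g=|\nabla f|^{\ast}\chi_{(0,t)}$ and $c=t/J(t)$. The form of (\ref{osc}) that we need is $Pu\leq u+cPg$, and it comes from the definition of the perimeter and Fatou's lemma. Now apply $Q$ to both sides. Since $QP=PQ=P+Q$, the term $Qu$ cancels and leaves
\begin{equation}
Pu\leq P(cQg).\label{idea}
\end{equation}
Taking norms at this point would require $P$ to be bounded, and would exclude $L^{1}$. But $u$ and $Qg$ are non-increasing, so (\ref{idea}) says precisely that $u$ is majorized by $cQg$. Hence $\|u\|_{\bar{X}}\leq c\|Qg\|_{\bar{X}}$, and (\ref{estQ}) follows.

The ingredients are known. Our Step 1 is the argument of Bobkov and Houdr\'{e} \cite{BH} for the co-area inequality, localized to the set where the function is positive. Step 2 is the passage by truncation from a Sobolev inequality to an oscillation inequality, for which see \cite{MMcoul} and \cite{Mil}. The identity for $P$ and $Q$ is classical. So is the recovery of $f^{\ast\ast}$ by applying $Q$ to $f^{\ast\ast}-f^{\ast}$ (cf. \cite{BDS}, and \cite{Mar} for a recent systematic use). What we add is the observation that commuting the operators turns this recovery into the majorization (\ref{idea}), which can take the place of the P\'{o}lya-Szeg\"{o} principle. The proof quotes only the textbook facts on rearrangements listed in Section \ref{back}, and the original proof relies on these as well.

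Section \ref{back} fixes the notation and Section \ref{thema} contains the proof. In Section \ref{appl}, which is not needed for the theorem, we recover (\ref{fks}) from the same estimate.

\section{Background\label{back}}

\subsection{Rearrangements}

Throughout, $\mu$ is a Borel probability measure on a metric space $(\Omega,d)$. The (signed) \textbf{decreasing rearrangement}\footnote{Conventions that rearrange $|f|$ or $f_{+}$ are covered too, since these functions are Lipschitz when $f$ is, with modulus of the gradient at most $|\nabla f|$.} of a measurable $f:\Omega\rightarrow\mathbb{R}$ and its average are
\[
f^{\ast}(s)=\inf\{\lambda\in\mathbb{R}:\mu\{f>\lambda\}\leq s\},\qquad f^{\ast\ast}(s)=\frac{1}{s}\int_{0}^{s}f^{\ast}(z)\,dz,\qquad0<s<1.
\]
The function $f^{\ast}$ is finite, non-increasing and equimeasurable with $f$. We have
\begin{equation}
\mu\{f>f^{\ast}(r)\}\leq r,\qquad\int_{\Omega}(f-f^{\ast}(r))_{+}\,d\mu=\int_{0}^{r}(f^{\ast}(z)-f^{\ast}(r))\,dz,\label{rea}
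\end{equation}
and, for $w\geq0$ (cf. \cite[Chapter 2]{BS}),
\begin{equation}
\int_{E}w\,d\mu\leq\int_{0}^{\mu(E)}w^{\ast}(z)\,dz.\label{HL}
\end{equation}

\subsection{Isoperimetry}

Write $A_{h}=\{x:d(x,A)<h\}$. The \textbf{perimeter} of a Borel set $A$ and the \textbf{modulus of the gradient} of a Lipschitz function $f$ are
\[
\mu^{+}(A)=\liminf_{h\rightarrow0^{+}}\frac{\mu(A_{h})-\mu(A)}{h},\qquad|\nabla f|(x)=\limsup_{y\rightarrow x}\frac{|f(x)-f(y)|}{d(x,y)},
\]
the latter being $0$ at isolated points. An \textbf{isoperimetric estimator} is a concave function $J$ on $[0,\frac{1}{2}]$, positive on $(0,\frac{1}{2})$, with $J(0)=0$ and $\mu^{+}(A)\geq J(\mu(A))$ whenever $\mu(A)<\frac{1}{2}$. Concavity makes $s/J(s)$ non-decreasing. Therefore, for $0<t<\frac{1}{2}$,
\begin{equation}
\mu(A)\leq\frac{t}{J(t)}\,\mu^{+}(A)\qquad\text{whenever }\mu(A)\leq t.\label{iso}
\end{equation}
No other property of the space will be used.

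\subsection{Rearrangement invariant spaces and Hardy operators}

For measurable $w\geq0$ on $(0,\infty)$, the \textbf{Hardy operators} are
\[
Pw(s)=\frac{1}{s}\int_{0}^{s}w(r)\,dr,\qquad Qw(s)=\int_{s}^{\infty}w(r)\frac{dr}{r}.
\]
By Tonelli's theorem, $PQ$ and $QP$ have the kernels $\frac{\min(r,s)}{rs}$ and $\int_{\max(r,s)}^{\infty}z^{-2}dz$. Both are equal to $1/\max(r,s)$, which is the kernel of $P+Q$. Thus
\begin{equation}
PQw=QPw=Pw+Qw.\label{PQ}
\end{equation}
Functions on $(0,1)$ are extended by zero, so that $P$ and $Q$ restrict to the usual Hardy operators on $(0,1)$.

By a \textbf{rearrangement invariant} (r.i.) space $\bar{X}$ we mean, as in \cite{BS} and \cite{MM}, a Banach function space on $(0,1)$, with the Fatou property, whose norm depends only on the distribution of the modulus. Norms are always those of the restrictions to $(0,1)$. The Hardy-Littlewood-P\'{o}lya \textbf{majorization principle} \cite[Chapter 2, Theorem 4.6]{BS} states that, for non-negative non-increasing $w_{1},w_{2}$,
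\begin{equation}
Pw_{1}\leq Pw_{2}\text{ on }(0,1)\quad\Longrightarrow\quad\|w_{1}\|_{\bar{X}}\leq\|w_{2}\|_{\bar{X}}.\label{maj}
\end{equation}

\section{The main Theorem\label{thema}}

\begin{theorem}[Mart\'{\i}n-Milman]
\label{main}Let $J$ be an isoperimetric estimator for $(\Omega,d,\mu)$, let $\bar{X}$ be a r.i. space, and let $G$ be a positive measurable function on $(0,\frac{1}{2})$ with
\[
C_{G}:=\int_{0}^{1/2}\frac{t}{J(t)}G(t)\,dt<\infty.
\]
Every Lipschitz function $f$ on $\Omega$ satisfies the following.

\begin{enumerate}
\item When $Q$ is bounded on $\bar{X}$,
\[
\int_{0}^{1/2}\left\|  (f^{\ast}-f^{\ast}(t))\chi_{(0,t)}\right\|  _{\bar{X}}G(t)\,dt\leq C_{G}\left\|  Q\right\|  _{\bar{X}\rightarrow\bar{X}}\left\|  |\nabla f|^{\ast}\right\|  _{\bar{X}}.
\]

\item When $P$ is bounded on $\bar{X}$,
\[
\int_{0}^{1/2}\left\|  (f^{\ast\ast}-f^{\ast})\chi_{(0,t)}\right\|  _{\bar{X}}G(t)\,dt\leq C_{G}\left\|  P\right\|  _{\bar{X}\rightarrow\bar{X}}\left\|  |\nabla f|^{\ast}\right\|  _{\bar{X}}.
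\]
\end{enumerate}
\end{theorem}

\begin{proof}
The norms under the integrals are non-decreasing in $t$, hence measurable, so it suffices to prove (\ref{estQ}) and (\ref{estP}). Fix $t\in(0,\frac{1}{2})$, let $c=t/J(t)$, and consider on $(0,\infty)$ the functions
\[
u=(f^{\ast}-f^{\ast}(t))\chi_{(0,t)},\qquad g=|\nabla f|^{\ast}\chi_{(0,t)}.
\]

\emph{Step 1.} We claim that if $v\geq0$ is $L$-Lipschitz and $\mu\{v>0\}\leq t$, then
\begin{equation}
\int_{\Omega}v\,d\mu\leq c\int_{\{v>0\}}|\nabla v|\,d\mu.\label{L1}
\end{equation}
Let $v_{h}(x)=\sup_{d(x,y)<h}v(y)$. From the definitions,
\[
\{v_{h}>\lambda\}=\{v>\lambda\}_{h},\qquad0\leq\frac{v_{h}-v}{h}\leq L,\qquad\limsup_{h\rightarrow0^{+}}\frac{v_{h}-v}{h}\leq|\nabla v|.
\]
For $\lambda>Lh$ the set $\{v\leq\lambda<v_{h}\}$ is contained in $\{v>0\}$. Integrating its measure in $\lambda$ gives
\[
\int_{Lh}^{\infty}\frac{\mu(\{v>\lambda\}_{h})-\mu\{v>\lambda\}}{h}\,d\lambda\leq\int_{\{v>0\}}\frac{v_{h}-v}{h}\,d\mu.
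\]
Let $h\rightarrow0$ along a sequence. By Fatou's lemma and (\ref{iso}), the lower limit of the left hand side is at least $c^{-1}\int_{0}^{\infty}\mu\{v>\lambda\}\,d\lambda=c^{-1}\int_{\Omega}v\,d\mu$. On the right the integrands are bounded by $L$, so the upper limit is at most $\int_{\{v>0\}}|\nabla v|\,d\mu$. This proves (\ref{L1}).

\emph{Step 2.} Given $s>0$, let $r=\min(s,t)$ and $v=(f-f^{\ast}(r))_{+}$. The set $\{v>0\}$ has measure at most $r$. It is open, so $|\nabla v|=|\nabla f|$ on it. By (\ref{rea}), (\ref{L1}) and (\ref{HL}),
\[
\int_{0}^{s}(u(z)-u(s))\,dz=\int_{0}^{r}(f^{\ast}(z)-f^{\ast}(r))\,dz=\int_{\Omega}v\,d\mu\leq c\int_{0}^{r}|\nabla f|^{\ast}(z)\,dz.
\]
Dividing by $s$, we get
\begin{equation}
Pu\leq u+cPg\qquad\text{on }(0,\infty).\label{key}
\end{equation}
On $(0,t)$ this reads $0\leq f^{\ast\ast}-f^{\ast}=Pu-u\leq cPg$, and taking norms yields (\ref{estP}).

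\emph{Step 3.} Apply the positive operator $Q$ to (\ref{key}). By (\ref{PQ}),
\[
Pu+Qu\leq Qu+cPQg.
\]
The function $Qu$ is finite, because $u$ is finite, non-increasing and zero beyond $t$. Hence $Pu\leq P(cQg)$. Since $Qg$ is also non-increasing, (\ref{maj}) gives
\begin{equation}
\|u\|_{\bar{X}}\leq c\,\|Qg\|_{\bar{X}},\label{last}
\end{equation}
which yields (\ref{estQ}).
\end{proof}

\begin{remark}
Neither (\ref{key}) nor (\ref{last}) can be improved. For $d\mu=\frac{1}{2}e^{-|x|}dx$ on $\mathbb{R}$ we may take $J(s)=s$ (cf. \cite{BH}), so that $c=1$. Let $w$ be bounded, continuous and non-increasing on $(0,\infty)$, with $w=0$ on $[t,\infty)$, and let $f(x)=Qw(\frac{1}{2}e^{-x})$. Then $f^{\prime}(x)=w(\frac{1}{2}e^{-x})$, so $g=w$ and $u=Qw$. Both inequalities become equalities.
\end{remark}

\begin{remark}
The theorem also holds for functions that are only Lipschitz on balls, the class used in \cite{MMadv}. We may assume $|\nabla f|^{\ast}\in\bar{X}$, and then only (\ref{L1}) needs to be extended. Fix $x_{0}\in\Omega$ and apply (\ref{L1}) to the Lipschitz functions $\min\{v,(R-d(\cdot,x_{0})/R)_{+}\}$. They increase to $v$ as $R\rightarrow\infty$, and their gradients have modulus at most $|\nabla v|+1/R$.
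\end{remark}

\section{Applications\label{appl}}

In \cite[Theorem 5]{MM} the subtracted term $f^{\ast}(t)$ is removed by a second use of the P\'{o}lya-Szeg\"{o} principle, for dimensions above a threshold that depends on the lower Boyd index of $\bar{X}$. We show that, for first derivatives, (\ref{estQ}) alone suffices in every dimension. In this section
\[
G(t)=\frac{1}{t(\log\frac{1}{t})^{1/2}},\qquad0<t<1.
\]

\begin{corollary}
Let $\bar{X}$ be a r.i. space with $K=\|Q\|_{\bar{X}\rightarrow\bar{X}}<\infty$, and let $\Omega\subset\mathbb{R}^{n}$, $n\geq1$, be an open set of Lebesgue measure $1$. If $f$ is Lipschitz with compact support in $\Omega$, then
\[
\int_{0}^{1}\left\|  |f|^{\ast}\chi_{(0,t)}\right\|  _{\bar{X}}G(t)\,dt\leq K\left(  \sqrt{\pi/2}+2\sqrt{2K}\right)  \left\|  |\nabla f|^{\ast}\right\|  _{\bar{X}}.
\]
\end{corollary}

\begin{proof}
We may assume that $f\geq0$ and $\||\nabla f|^{\ast}\|_{\bar{X}}=1$. Let $m$ be Lebesgue measure on $\mathbb{R}^{n}$ and $\gamma_{n}$ the volume of the unit ball. The Euclidean isoperimetric inequality states that $m^{+}(A)\geq n\gamma_{n}^{1/n}m(A)^{1-1/n}$ when $0<m(A)<\infty$. The unit ball contains a cube of side $2/\sqrt{n}$, so $n\gamma_{n}^{1/n}\geq2\sqrt{n}$. Thus (\ref{iso}) holds for $m$ and all $0<t\leq1$, with $c=t^{1/n}/(2\sqrt{n})$ in place of $t/J(t)$. Steps 1--3 need the measure to be finite only on $\{v>0\}$, so they apply unchanged and give
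\[
D(t):=\left\|  (f^{\ast}-f^{\ast}(t))\chi_{(0,t)}\right\|  _{\bar{X}}\leq\frac{Kt^{1/n}}{2\sqrt{n}},\qquad0<t\leq1.
\]
Since $f^{\ast}(1)=0$ and $\int_{0}^{1}t^{1/n}G(t)\,dt=\sqrt{\pi n}$, it follows that
\[
\|f^{\ast}\|_{\bar{X}}=D(1)\leq\frac{K}{2},\qquad\int_{0}^{1}D(t)G(t)\,dt\leq\frac{K\sqrt{\pi}}{2}.
\]

Let $\phi(s)=\|\chi_{(0,s)}\|_{\bar{X}}$. On $(0,s^{2})$ we have $Q\chi_{(0,s)}\geq\log\frac{1}{s}$, whence $\phi(s^{2})\log\frac{1}{s}\leq K\phi(s)$. Also $\phi(s^{2})\leq\phi(s)$ and $f^{\ast}(s)\phi(s)\leq\|f^{\ast}\|_{\bar{X}}$. Therefore
\[
\left\|  f^{\ast}\chi_{(0,s^{2})}\right\|  _{\bar{X}}\leq D(s)+f^{\ast}(s)\phi(s^{2})\leq D(s)+\frac{K}{2}\min\left\{  1,\frac{K}{\log\frac{1}{s}}\right\}  .
\]
The substitution $t=s^{2}$ turns $G(t)\,dt$ into $\sqrt{2}\,G(s)\,ds$. Consequently,
\[
\int_{0}^{1}\left\|  f^{\ast}\chi_{(0,t)}\right\|  _{\bar{X}}G(t)\,dt\leq\sqrt{2}\left(  \frac{K\sqrt{\pi}}{2}+\frac{K}{2}\int_{0}^{\infty}\min\left\{  1,\frac{K}{z}\right\}  \frac{dz}{\sqrt{z}}\right)  ,
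\]
and the last integral equals $4\sqrt{K}$.
\end{proof}

For $\bar{X}=L^{q}$, Hardy's inequality gives $K\leq q$. We obtain (\ref{fks}) for all $n\geq1$ and $1\leq q<\infty$, with $c(q)=q(\sqrt{\pi/2}+2\sqrt{2q})$.

\end{document}
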